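\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\nz}[1]{\|#1\|_{\mathbb Z}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{exam}{Example}[section]
\numberwithin{equation}{section}

\title{Optimal Orderings of the Kaczmarz Method\\ in Computed Tomography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The speed of the Kaczmarz method in computed tomography depends on the order in which the views are visited. Golden-ratio and multilevel orders have long been recommended on numerical grounds. We consider the Radon transform on a ball in any dimension and prove that every ordering which is evenly spread at all scales makes the method order optimal \emph{within one sweep}. For every smoothness and noise level, the error is within a constant factor of the best error that any method can guarantee from the same number of views. In the plane this covers the orders above and, for smoothness up to one, the ray-by-ray iteration. For a constant angular increment $\pi\alpha$, the method is order optimal if and only if $\alpha$ is badly approximable, and its exact convergence exponent is determined by the irrationality exponent of $\alpha$. By contrast, the consecutive order of $p$ views needs at least $c\sqrt p$ sweeps for every fixed relaxation parameter, and the random order loses a power of a logarithm in the worst case.
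\end{abstract}

\section{Introduction}

The Kaczmarz method \cite{Kaczmarz} solves a linear system by projecting onto its equations one after another. It entered computed tomography (CT) as the algebraic reconstruction technique (ART) of Gordon, Bender and Herman \cite{GBH}, and CT remains its best known application.

In CT the order of the views matters greatly. Hamaker and Solmon \cite{HS} computed the angles between the null spaces of the individual views, and Natterer \cite[Chapter V]{Natterer} used the same structure to compare consecutive and random orders numerically. Herman and Meyer \cite{HM} proposed an order based on the prime factors of the number of views, Guan and Gordon \cite{GG} a multilevel order, and K\"ohler \cite{Koehler} the golden-ratio increment. With such orders, very few sweeps give a good image in practice.

The theory has concentrated on the randomized Kaczmarz method (RKM). Strohmer and Vershynin \cite{SV} proved exponential convergence at a rate governed by a condition number. Jiao, Jin and Lu \cite{JJL} pointed out that this says little about ill-posed problems, and explained the fast initial phase by separating low and high frequencies. They also observed that one sweep can already give a reasonable solution, and asked for a regularization theory. Such a theory has since been developed for stochastic gradient descent \cite{JinLu,JahnJin,JZZ}, and Derezi\'nski and Dong \cite{DD} obtained the optimal worst-case decay of the RKM residual. For a fixed order, worst-case bounds are given in \cite{OZ15,YD}, and the initial phase is studied through the spectrum of the iteration in \cite{HH}.

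These results leave open the question from which the subject started: which orders are good for CT, and how good are they? General bounds for one sweep involve the norm of the triangular part of a Gram matrix. For $p$ views in the plane, the low frequencies make this norm as large as $p$, and even at a single frequency the general estimate of it loses a logarithm \cite{OZ15}. We are not aware of a proof that any deterministic order reaches the optimal accuracy in a bounded number of sweeps.

This work answers the question for the Radon transform on a ball. Let $s>0$ measure the smoothness of the image. In the plane, no method can guarantee an error below $ck^{-s}$ from $k$ views. We prove that the Kaczmarz method attains $Ck^{-s}$ after $k$ steps, for all $k$ and $s$, whenever any $N$ consecutive directions are evenly spread at scale $1/N$ (Theorem \ref{thm:exact}). The bound is deterministic, has no logarithmic factor, and has an analogue in every dimension. With noisy data, one sweep and an a posteriori choice of the iterate give the optimal order in both the noise level and the number of views (Theorem \ref{thm:noise}). Theorem \ref{thm:rays} treats finitely many rays. We then classify all constant increments $\pi\alpha$ (Theorem \ref{thm:alpha}). The optimal order holds exactly for badly approximable $\alpha$, and in general the convergence exponent is $s/(2\mu-3)$, where $\mu$ is the irrationality exponent of $\alpha$.

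Several tools are borrowed. The reduction to invariant polynomial subspaces is due to \cite{LS,HS,Natterer}. The dyadic splitting of a triangular matrix is classical \cite{KP}. Oswald and Zhou \cite{OZ17} used paving to show that every Gram matrix has some reordering without the logarithmic loss. We need one explicit order that works for all frequencies and all time intervals at once, and we obtain it with band-limited majorants, as in the large sieve \cite{Montgomery}. Constant increments generate stationary sequences, whose Kaczmarz iteration was studied by Kwapie\'n and Mycielski \cite{KM}.

Section \ref{sec:setting} describes the method, the benchmarks and the orderings. Section \ref{sec:conv} contains the analysis for exact and noisy data. Section \ref{sec:rays} treats finitely many rays, and Section \ref{sec:compare} compares orderings.

\section{Kaczmarz method for the Radon transform}\label{sec:setting}

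Let $\Omega$ be the unit ball of $\mathbb R^d$, $d\ge2$, and let $\|\cdot\|$ be the norm of $L^2(\Omega)$. For $\theta\in S^{d-1}$, let $P_\theta f(x)$ be the mean of $f$ over $\{y\in\Omega:y\cdot\theta=x\cdot\theta\}$. This is the Radon transform of $f$ in direction $\theta$ divided by the size of the section, and we call it a \emph{view}. The operator $P_\theta$ is the orthogonal projection onto the ridge functions $g(x\cdot\theta)$. Since $P_{-\theta}=P_\theta$, we use the distance $\dist(\theta,\phi)=\arccos|\theta\cdot\phi|$, and balls of directions refer to it.

An \emph{ordering} is a sequence $\theta_1,\theta_2,\ldots$, and we write $P_j=P_{\theta_j}$. The data are $b_j=P_jf^*+\eta_j$, where $\eta_j\in\operatorname{range}(P_j)$ and $\|\eta_j\|\le\delta$. With a fixed relaxation parameter $\omega\in(0,2)$, the Kaczmarz method is
\begin{equation}\label{eq:km}
 f_k=f_{k-1}+\omega(b_k-P_kf_{k-1}).
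\end{equation}
The error $e_k=f_k-f^*$ satisfies $e_k=(I-\omega P_k)e_{k-1}+\omega\eta_k$. For exact data $e_k=T_ke_0$, where $T_k=(I-\omega P_k)\cdots(I-\omega P_1)$. We use two standard estimates.

\begin{lemma}\label{lem:energy}
Let $P_j$ be any orthogonal projections in a real or complex Hilbert space, let $\eta_j\in\operatorname{range}(P_j)$, and let $y_j=(I-\omega P_j)y_{j-1}+\omega\eta_j$.
\begin{itemize}
\item[(i)] If all $\eta_j$ vanish, then $\|y_k\|^2+\omega(2-\omega)\sum_{j\le k}\|P_jy_{j-1}\|^2=\|y_0\|^2$.
\item[(ii)] If $y_0=0$, then $\|y_k\|^2\le\frac{\omega}{2-\omega}\sum_{j\le k}\|\eta_j\|^2$.
\end{itemize}
\end{lemma}
\begin{proof}
With $a=P_jy_{j-1}$ we have $\|y_j\|^2-\|y_{j-1}\|^2=\|(1-\omega)a+\omega\eta_j\|^2-\|a\|^2$. This gives (i). The maximum of the right side over $a$ is $\frac{\omega}{2-\omega}\|\eta_j\|^2$, which gives (ii).
\end{proof}

Next we recall the singular value decomposition; see \cite{LS,HS} for $d=2$ and \cite{Petrushev} for general $d$. Let $V_m$ be the space of polynomials of degree at most $m$ that are orthogonal to all polynomials of lower degree. Then $L^2(\Omega)=\bigoplus_{m\geq 0}V_m$ and
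\[
 N_m:=\dim V_m=\binom{m+d-1}{d-1}\asymp(m+1)^{d-1}.
\]
We write $f^m$ for the component of $f$ in $V_m$. Let $u_{m,\theta}$ be the Gegenbauer ridge polynomial $C_m^{d/2}(x\cdot\theta)$, normalized in $L^2(\Omega)$. Then $u_{m,\theta}\in V_m$, and
\begin{gather}
 P_\theta f=\sum_{m\ge0}\langle f,u_{m,\theta}\rangle u_{m,\theta},\label{eq:P}\\
 G_m(\theta,\phi):=\langle u_{m,\theta},u_{m,\phi}\rangle=\frac{C_m^{d/2}(\theta\cdot\phi)}{C_m^{d/2}(1)}
 =\frac1{N_m}\sum_{\ell\le m,\ \ell\equiv m\,(2)}Z_\ell(\theta,\phi).\label{eq:G}
\end{gather}
Here $Z_\ell$ is the reproducing kernel of the spherical harmonics of degree $\ell$ for the uniform probability measure $\sigma$ on $S^{d-1}$. Consequently
\begin{equation}\label{eq:iso}
 f\longmapsto g,\qquad g(\theta)=\sqrt{N_m}\,\langle f,u_{m,\theta}\rangle,
\end{equation}
maps $V_m$ isometrically onto the subspace of $L^2(\sigma)$ spanned by the harmonics occurring in \eqref{eq:G}. In particular, the normal operator $A^*A=\int P_\theta\,d\sigma$ of the full transform equals $N_m^{-1}I$ on $V_m$.

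Let $\Lambda=(m+1)I$ on $V_m$, and put $\|f\|_s=\|\Lambda^sf\|$. The condition $\|f\|_s<\infty$ is the source condition $f\in\operatorname{range}((A^*A)^{s/(d-1)})$. It holds for all $f\in H^s(\Omega)$, because $V_m$ is the eigenspace of $-\operatorname{div}((I-xx^t)\nabla)$ with eigenvalue $m(m+d)$. By \eqref{eq:P}, every $P_\theta$ commutes with $\Lambda$. The worst-case error for exact data is therefore
\begin{equation}\label{eq:Es}
 E_s(k):=\sup_{\|e_0\|_s\le1}\|T_ke_0\|=\sup_{m\geq 0}\,(m+1)^{-s}\|T_k|_{V_m}\|.
\end{equation}
Throughout, $c$ and $C$ are positive constants that may change from line to line. Unless stated otherwise, they depend only on $d$, $s$, $\omega$ and the constant $K$ of Definition \ref{def:spread}. We put $\kappa=2s/(2s+d-1)$.

The next theorem collects two benchmarks. Part (i) is the computation of \cite{SV} for a tight frame, and part (ii) is the classical argument with invisible images \cite{Natterer}.

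\begin{theorem}\label{thm:known}
\begin{itemize}
\item[(i)] If the $\theta_j$ are independent and uniform and the data are exact, then
\[
 \E\|e_k\|^2=\sum_{m\geq 0}\Big(1-\frac{\omega(2-\omega)}{N_m}\Big)^k\|e_0^m\|^2.
\]
\item[(ii)] Let $0\le\delta\le\rho$. Every deterministic method that uses $k$ views, even adaptively chosen ones, has worst-case error at least $c(\rho k^{-s/(d-1)}+\rho^{1-\kappa}\delta^\kappa)$ over $\|f^*\|_s\le\rho$ and $\|\eta_j\|\le\delta$.
\end{itemize}
\end{theorem}
\begin{proof}
Part (i) follows from Lemma \ref{lem:energy}(i) and $\E P_\theta=N_m^{-1}I$ on $V_m$. For (ii), run the method on zero data. If both $f$ and $-f$ are admissible for these data, then the worst-case error is at least $\|f\|$. For the least $m$ with $N_m>k$, some $f\in V_m$ of norm $\rho(m+1)^{-s}$ is orthogonal to all $u_{m,\theta_j}$, $j\le k$. This gives the first term. For $\delta>0$, take an even $m$ with $m+1\asymp(\rho/\delta)^{2/(2s+d-1)}$, and take $f\in V_m$ whose image under \eqref{eq:iso} is constant. Then $\|P_\theta f\|=N_m^{-1/2}\|f\|$ for all $\theta$. The choice $\|f\|=\min(\rho(m+1)^{-s},\delta N_m^{1/2})$ gives the second term.
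\end{proof}

We now define the orderings to be analyzed. A \emph{window} is a set of consecutive indices, and $r_N=N^{-1/(d-1)}$.

\begin{definition}\label{def:spread}
Let $K\ge1$ and $p\in\mathbb N\cup\{\infty\}$. An ordering is \emph{$(K,p)$-spread} if for every window $J$ of $N\le p$ indices,
\begin{itemize}
\item[\rm(S1)] each closed ball of radius $r_N$ contains $\theta_j$ for at most $K$ indices $j\in J$;
\item[\rm(S2)] each closed ball of radius $Kr_N$ contains $\theta_j$ for at least one $j\in J$.
\end{itemize}
\end{definition}

For a scanner with $p$ views the ordering has period $p$, and $p$ steps form one \emph{sweep}. In the plane we identify directions with angles modulo $\pi$, and $\nz t$ denotes the distance from $t$ to the nearest integer.

\begin{exam}\label{ex:orders}\rm
The following orderings are spread with $K$ independent of $p$.

(a) \emph{Golden ratio.} Let $d=2$ and $\theta_j=j\pi\alpha$, where $\alpha$ is badly approximable, that is, $\nz{q\alpha}\ge c_\alpha/q$ for all $q\ge1$. The order of \cite{Koehler} has $\alpha=(\sqrt5-1)/2$. Any $N$ consecutive angles are $\pi c_\alpha/N$-separated, which gives (S1). By Dirichlet's theorem there are coprime $b,q$ with $1\le q\le N$ and $|q\alpha-b|\le1/N$, and necessarily $q\ge c_\alpha N$. Any $q$ consecutive angles lie, one by one, within $\pi/N$ of a rotated grid of spacing $\pi/q$. This gives (S2), with $p=\infty$.

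(b) \emph{Digit reversal.} Let $d=2$, $p=p_1\cdots p_l$ with $2\le p_i\le B$, and $n_i=p_1\cdots p_i$, $n_0=1$. Write $(j-1)\bmod p=\sum_ia_in_{i-1}$ with $0\le a_i<p_i$, and set $\theta_j=\pi\sum_ia_i/n_i$. The orders of \cite{HM,GG} are of this type. Each block $\{tn_i+1,\ldots,(t+1)n_i\}$ gives a rotated grid of spacing $\pi/n_i$. A window of $N\le p$ indices is covered by two blocks with $N\le n_i\le BN$, and it contains a block with $n_i\ge N/(2B)$. Hence $K$ depends only on $B$.

(c) \emph{Any number of equispaced views.} Take the golden ratio $\alpha$, let $t_j\in\{0,\ldots,p-1\}$ be the rank of $j\alpha\bmod1$ among the first $p$ such numbers, and repeat $\theta_j=\pi t_j/p$ periodically. By (a), all gaps between these $p$ numbers are comparable to $1/p$. Passing to ranks therefore changes circular distances by bounded factors, and (S1) and (S2) carry over. A window that meets two sweeps is split into two parts.

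(d) \emph{Higher dimensions.} Let the digits of $j-1$ in base $2^{d-1}$, least significant first, select nested half-open dyadic subcubes of $[0,1)^{d-1}$, with digit $0$ selecting the lower corner. This defines the $j$th point. Each block of length $2^{i(d-1)}$, aligned as in (b), has one point in each dyadic cube of side $2^{-i}$. A bi-Lipschitz map of the closed cube onto a closed hemisphere gives a spread ordering with $p=\infty$.
\end{exam}

\section{Preasymptotic convergence analysis}\label{sec:conv}

We analyze each frequency $m$ on its own time scale $N_m$. The aim is to show that every window of about $N_m$ steps reduces $\|e^m\|$ by a fixed factor. We write $M=m+1$ and $u_j=u_{m,\theta_j}$. For a window $J$, let $L_{m,J}$ be the strictly lower triangular part of the Gram matrix $[G_m(\theta_i,\theta_j)]_{i,j\in J}$. Matrix norms are spectral norms.

\subsection{Exact data}

We begin with four lemmas, in which all constants depend only on $d$. The first is the usual bound for one sweep, cf.\ \cite{OZ15}.

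\begin{lemma}\label{lem:sweep}
If $\sum_{j\in J}\langle f,u_j\rangle^2\ge\lambda\|f\|^2$ for all $f\in V_m$, then the steps in $J$ multiply $\|e^m\|^2$ by at most
\[
 1-\frac{\omega(2-\omega)\lambda}{(1+2\|L_{m,J}\|)^2}.
\]
\end{lemma}
\begin{proof}
Relabel $J$ as $\{1,\ldots,N\}$ and put $z_j=\langle e_{j-1}^m,u_j\rangle$. Since $e^m_{j-1}=e^m_0-\omega\sum_{i<j}z_iu_i$, the vector $(\langle e_0^m,u_j\rangle)_j$ equals $(I+\omega L_{m,J})z$. Hence $\lambda\|e_0^m\|^2\le(1+2\|L_{m,J}\|)^2|z|^2$. Now apply Lemma \ref{lem:energy}(i).
\end{proof}

The second is a Marcinkiewicz--Zygmund inequality, cf.\ \cite{MNW}. We include the short proof.

\begin{lemma}\label{lem:sampling}
There is $c_0>0$ such that, if $r\le c_0/M$ and the balls of radius $r$ around $\theta_j$, $j\in J$, cover all directions, then $\sum_{j\in J}\langle f,u_j\rangle^2\ge c(Mr)^{-(d-1)}\|f\|^2$ for all $f\in V_m$.
\end{lemma}
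\begin{proof}
Keep a maximal $r$-separated subfamily of the $\theta_j$. The spherical caps $B_j$ of radius $2r$ around these points have bounded overlap, and together with their antipodes they cover the sphere. Let $g$ be as in \eqref{eq:iso}, so that $|g|$ is even. The scaled Sobolev inequality gives
\[
 \int_{B_j}|g-g(\theta_j)|^2\,d\sigma\le C\sum_{i=1}^dr^{2i}\int_{B_j}|\nabla^ig|^2\,d\sigma.
\]
Since $g$ has degree at most $m$, we have $\|\nabla^ig\|_{L^2(\sigma)}\le CM^i\|f\|$. Summing over the caps yields
\[
 \|f\|^2\le Cr^{d-1}\sum_{j\in J}g(\theta_j)^2+C(Mr)^2\|f\|^2.
\]
For small $c_0$ the last term can be absorbed.
\end{proof}

The third lemma says that the interactions at distance larger than $r$ are small in operator norm. Put
\[
 \gamma(r)=(Mr)^{-1}+(Mr)^{-(d-1)}.
\]

\begin{lemma}\label{lem:kernel}
For $0<r\le1$ there is a symmetric kernel $D_r$ such that
\begin{itemize}
\item[(i)] $D_r(\theta,\phi)=G_m(\theta,\phi)$ whenever $\dist(\theta,\phi)>r$;
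\item[(ii)] $|D_r(\theta,\phi)|\le C\gamma(r)$ for all $\theta,\phi$;
\item[(iii)] $\|[D_r(\theta_i,\theta_j)]\|\le CK\gamma(r)$ for every finite family with at most $K$ members in each closed ball of radius $r$.
\end{itemize}
Moreover, $|G_m(\theta,\phi)|\le C/(M\dist(\theta,\phi))$.
\end{lemma}
\begin{proof}
Let $\beta=(d-2)/2$. For a bounded even function $F(t)=O(|t|^{-d})$ define
\[
 H_F=\frac1{N_m}\sum_{\ell\geq0,\ \ell\equiv m\,(2)}F(\ell+\beta)Z_\ell.
\]
The series converges uniformly, since $|Z_\ell|\le C(1+\ell)^{d-2}$. We claim that
\begin{equation}\label{eq:support}
 \operatorname{supp}\hat F\subset[-r,r]\quad\Longrightarrow\quad H_F(\theta,\phi)=0\ \text{ for }\dist(\theta,\phi)>r.
\end{equation}
Indeed, $\ell+\beta$ is the eigenvalue of $S=(-\Delta_{S^{d-1}}+\beta^2)^{1/2}$ on the harmonics of degree $\ell$, and $F(S)=\frac1{2\pi}\int\hat F(t)\cos(tS)\,dt$. By finite propagation speed \cite{CGT}, the kernel $H$ of $F(S)$ vanishes at geodesic distance larger than $r$. Finally, $2N_mH_F(\theta,\phi)=H(\theta,\phi)+(-1)^mH(\theta,-\phi)$.

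Fix an even Schwartz function $\psi\ge0$ with $\int\psi=1$ and $\operatorname{supp}\hat\psi\subset[-1,1]$, and set $\psi_r(t)=r\psi(rt)$. Let $\tau=m+\beta+\frac12$, and let $\chi$ be the indicator of $[-\tau,\tau]$. Then $G_m=H_\chi$ by \eqref{eq:G}. Define $D_r=H_{\chi-\chi*\psi_r}$. Assertion (i) follows from \eqref{eq:support}.

Let $v(t)=(1+r\,|\,|t|-\tau|)^{-d}$ and $W=v*\psi_r$. The decay of $\psi$ gives $|\chi-\chi*\psi_r|\le Cv$. Since $v(t-t')/v(t)$ lies between $(1+r|t'|)^{-d}$ and $(1+r|t'|)^d$, we also have $cv\le W\le Cv$. Furthermore,
\[
 \frac1{N_m}\sum_{\ell\ge0}v(\ell+\beta)(1+\ell)^{d-2}\le\frac{C}{M^{d-1}}\Big(\frac{M^{d-2}}r+\frac1{r^{d-1}}\Big)=C\gamma(r).
\]
This proves (ii) and the bound $|H_W|\le C\gamma(r)$.

Each $Z_\ell$ is a positive semidefinite kernel, so $\pm[D_r(\theta_i,\theta_j)]\preceq C[H_W(\theta_i,\theta_j)]$. By \eqref{eq:support}, the last matrix has at most $K$ nonzero entries in each row. This proves (iii). The final assertion follows from (i) and (ii) with $r=\frac12\dist(\theta,\phi)$, together with $|G_m|\le1$.
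\end{proof}

The next lemma is the main estimate. Indices that are close in time belong to well separated directions, so the contributions of the different time scales form a geometric series.

\begin{lemma}\label{lem:tri}
If the ordering is $(K,p)$-spread and $|J|=N\le p$, then
\[
 \|L_{m,J}\|\le CK(1+N/N_m).
\]
\end{lemma}
\begin{proof}
Let $n_*$ be the least power of two with $n_*\ge N$. For $n=2,4,\ldots,n_*$, divide $J$ into consecutive blocks of length $n$, the last of which may be shorter. By (S1), each such block has at most $K$ directions in any ball of radius $r_n$. Let $n(i,j)$ be the least $n$ for which $i\ne j$ lie in the same block. Then $L_{m,J}=\sum_nL_n$, where $L_n$ keeps the entries with $n(i,j)=n$. On each block, $L_n$ is the submatrix of the Gram matrix with rows in the second half and columns in the first half.

Write $L_n=L_n'+L_n''$, where $L_n'$ keeps the entries with $\dist(\theta_i,\theta_j)\le r_n$. By Lemma \ref{lem:kernel}(i), each block of $L_n''$ is obtained from a submatrix of $[D_{r_n}(\theta_i,\theta_j)]$ by deleting at most $K$ entries in each row and column. Parts (ii) and (iii) of that lemma give $\|L_n''\|\le CK\gamma(r_n)$. Since $r_{2n}=2^{-1/(d-1)}r_n$,
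\begin{equation}\label{eq:geom}
 \sum_{n\le n_*}\gamma(r_n)\le C\gamma(r_{n_*})\le C(1+N/N_m).
\end{equation}

It remains to bound $L'=\sum_nL_n'$. Fix $i$, and consider the nonzero entries in its row and column. They satisfy $\dist(\theta_i,\theta_j)\le r_{n(i,j)}$. At most $K$ of them have $\dist(\theta_i,\theta_j)\le r_{n_*}$, and each of these has modulus at most one. Every other entry has $r_{2n}<\dist(\theta_i,\theta_j)\le r_n$ for some power of two $n<n_*$. This forces $n(i,j)\le n$, so $j$ lies in the block of length $n$ that contains $i$. There are thus at most $K$ such entries for each $n$, and by Lemma \ref{lem:kernel} each is at most $C/(Mr_{2n})\le C\gamma(r_{2n})$. By \eqref{eq:geom}, all absolute row and column sums of $L'$ are at most $CK(1+N/N_m)$. Schur's test completes the proof.
\end{proof}

We can now state the first main result.

\begin{theorem}\label{thm:exact}
Let the ordering be $(K,p)$-spread and the data exact. There are $c_1,c_2>0$, depending only on $d$ and $K$, such that
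\begin{equation}\label{eq:freq}
 \|e_k^m\|^2\le2\exp\Big(-c_2\,\omega(2-\omega)\frac{k}{N_m}\Big)\|e_0^m\|^2
\end{equation}
for all $k\ge0$ and all $m$ with $N_m\le c_1p$. Consequently, for every $s>0$ and $k\ge1$,
\begin{equation}\label{eq:rate}
 E_s(k)\le C\min(k,p)^{-s/(d-1)}.
\end{equation}
\end{theorem}
\begin{proof}
Let $N=\lceil(KM/c_0)^{d-1}\rceil$. Then $N\asymp N_m$, and $N\le p$ if $c_1$ is small enough. Let $J$ be any window of length $N$. By (S2), Lemma \ref{lem:sampling} applies with $r=Kr_N\le c_0/M$, so the hypothesis of Lemma \ref{lem:sweep} holds with $\lambda\ge c$. Lemma \ref{lem:tri} gives $\|L_{m,J}\|\le C$. Thus the steps in $J$ multiply $\|e^m\|^2$ by at most $1-c\,\omega(2-\omega)$, where $c\le\frac12$ depends only on $d$ and $K$. The first $k$ steps contain $\lfloor k/N\rfloor$ disjoint windows, and no step increases $\|e^m\|$. This proves \eqref{eq:freq}.

If $N_m\le c_1p$, then $M^{-s}\exp(-ck/N_m)\le Ck^{-s/(d-1)}$. Otherwise $M^{-s}\le Cp^{-s/(d-1)}$. Now \eqref{eq:rate} follows from \eqref{eq:Es}.
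\end{proof}

\begin{remark}\rm
Estimate \eqref{eq:freq} is a deterministic form, for CT, of the frequency-wise decay described in \cite{JJL}. Up to constants it matches the mean square error of RKM in Theorem \ref{thm:known}(i). It also matches the Landweber method, which multiplies $e^m$ by $1-1/N_m$ in each step but uses all views to do so. By Theorem \ref{thm:known}(ii), the rate \eqref{eq:rate} is optimal for every $s$, so there is no saturation.
\end{remark}

\begin{remark}\rm
The theorem also applies to a finite matrix. Restrict the image to polynomials of degree at most $n$, and in each view measure the Radon transform at the $n+1$ zeros of $C_{n+1}^{d/2}$. By the Christoffel--Darboux formula, the rows belonging to one view are orthogonal, and they span the range of $P_\theta$ in this space. The row-by-row Kaczmarz method is then exactly \eqref{eq:km}. If $p\ge N_n/c_1$, then \eqref{eq:freq} gives a relative error $\varepsilon\le\frac12$ after $O(\log(1/\varepsilon))$ sweeps, independently of the resolution $n$.
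\end{remark}

\subsection{Noisy data}

Let $B(k)=\|T_ke_0\|$, which is nonincreasing in $k$, and let $\Psi(k)=(\frac{\omega k}{2-\omega})^{1/2}\delta$. Lemma \ref{lem:energy}(ii), applied to $e_k-T_ke_0$, gives
\begin{equation}\label{eq:split}
 \|e_k\|\le B(k)+\Psi(k).
\end{equation}
We select an iterate by the balancing principle \cite{Lepskii,MP}. For finite $p$, let $\mathcal K$ be the set of powers of two in $[1,p]$, and put
\begin{equation}\label{eq:khat}
 \hat k=\min\{k\in\mathcal K:\ \|f_k-f_l\|\le4\Psi(l)\ \text{for all } l\in\mathcal K,\ l\ge k\}.
\end{equation}
This rule uses at most one sweep. It needs neither $s$ nor a bound on $\|e_0\|_s$, and it evaluates no full residual.

\begin{theorem}\label{thm:noise}
Let the ordering be $(K,p)$-spread with $p<\infty$. For every $s>0$, if $\|e_0\|_s\le\rho$ and $0<\delta\le\rho$, then
\[
 \|f_{\hat k}-f^*\|\le C\big(\rho\,p^{-s/(d-1)}+\rho^{1-\kappa}\delta^\kappa\big).
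\]
\end{theorem}
\begin{proof}
Let $k_*$ be the least $k\in\mathcal K$ with $B(k)\le\Psi(k)$, or $k_*=\max\mathcal K$ if there is none. By \eqref{eq:split} and monotonicity, $k_*$ satisfies the condition in \eqref{eq:khat}. Hence $\hat k\le k_*$ and
\[
 \|e_{\hat k}\|\le4\Psi(k_*)+\|e_{k_*}\|\le5\Psi(k_*)+B(k_*).
\]
If $k_*=1$, then $\Psi(k_*)\le C\delta\le C\rho^{1-\kappa}\delta^\kappa$. Otherwise Theorem \ref{thm:exact} gives
\[
 \Psi(k_*)=\sqrt2\,\Psi(k_*/2)<\sqrt2\,B(k_*/2)\le C\rho k_*^{-s/(d-1)}.
\]
Thus $k_*\le C(\rho/\delta)^{2(d-1)/(2s+d-1)}$, and again $\Psi(k_*)\le C\rho^{1-\kappa}\delta^\kappa$. Finally, either $B(k_*)\le\Psi(k_*)$, or $k_*>p/2$ and $B(k_*)\le C\rho p^{-s/(d-1)}$.
\end{proof}

\begin{remark}\rm
With $f_0=0$, the bound coincides up to a constant with the lower bound of Theorem \ref{thm:known}(ii) for $p$ views. Neither further sweeps nor any other algorithm can improve its order.
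\end{remark}

\section{Kaczmarz method with finitely many rays}\label{sec:rays}

A detector records only finitely many numbers per view. We model this by orthogonal projections $P_j^h$ onto subspaces of $\operatorname{range}(P_j)$ such that
\begin{equation}\label{eq:jackson}
 \|(P_j-P_j^h)f\|\le h^a\|P_jf\|_a\quad\text{whenever }\|f\|_a<\infty,
\end{equation}
for some $h\in(0,1]$ and $a>0$. We run \eqref{eq:km} with $P_j^h$ in place of $P_j$, with noise in $\operatorname{range}(P_j^h)$, and denote the error by $\tilde e_k$. The main example is ART with strips.

\begin{proposition}\label{prop:strips}
Let $d=2$ and $q\ge4$. Divide the disc into $q$ parallel strips by the lines $x\cdot\theta_j=\cos(i\pi/q)$, and let $P_j^h$ average over each strip. Then \eqref{eq:jackson} holds with $a=1$ and $h=\pi/q$.
\end{proposition}
\begin{proof}
By density we may take $f$ to be a polynomial. Write $P_jf=g(x\cdot\theta_j)$, $\tilde g(t)=g(\cos t)$ and $w(t)=2\sin^2t$. Then $\|P_jf\|^2=\int_0^\pi\tilde g^2w$. The quadratic form of $-\operatorname{div}((I-xx^t)\nabla)$ gives
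\[
 \int_0^\pi(\tilde g')^2w=\sum_mm(m+2)\|(P_jf)^m\|^2\le\|P_jf\|_1^2.
\]
A strip corresponds to a $t$-interval of length $h$. Let $W_-(t)$ and $W_+(t)$ be the $w$-masses of its parts to the left and right of $t$, let $W=W_-+W_+$, and let $\bar g$ be the weighted mean of $\tilde g$ on it. Since $w$ is unimodal, $W_-W_+/W\le\min(W_-,W_+)\le hw$. Integrating over this interval and using the Cauchy--Schwarz inequality, we get
\[
 \int(\tilde g-\bar g)^2w=\frac1W\iint_{t<t'}(\tilde g(t')-\tilde g(t))^2w(t)w(t')\le h\int(\tilde g')^2\frac{W_-W_+}W\le h^2\int(\tilde g')^2w.
\]
It remains to sum over the strips.
\end{proof}

The strips of one view are disjoint. Projecting onto their equations one at a time therefore gives exactly one step with $P_j^h$. The following theorem shows that the discretization errors of the views do not accumulate.

\begin{theorem}\label{thm:rays}
Let the ordering be $(K,p)$-spread, and let \eqref{eq:jackson} hold with $a\ge d-1$. Then, for $0<s\le a$ and $k\ge1$,
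\[
 \|\tilde e_k\|\le C\big(\min(k,p)^{-s/(d-1)}+h^s\big)\|e_0\|_s+\Psi(k),
\]
where $C$ may also depend on $a$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:energy}(ii) we may assume exact data. The error is then nonincreasing, so we may also assume $k\le\min(p,h^{-(d-1)})$. First let $s=a$. Put $Q_j=P_j-P_j^h$, which is an orthogonal projection, and $e_j=T_je_0$. Then
\[
 \tilde e_j-e_j=(I-\omega P_j^h)(\tilde e_{j-1}-e_{j-1})+\omega Q_je_{j-1}.
\]
For a unit vector $v$, define $v_k=v$ and $v_{j-1}=(I-\omega P_j^h)v_j$. It follows that
\begin{equation}\label{eq:dual}
 \langle\tilde e_k-e_k,v\rangle=\omega\sum_{j\le k}\langle Q_je_{j-1},Q_jv_j\rangle.
\end{equation}
By \eqref{eq:jackson} and Lemma \ref{lem:energy}(i), applied to $\Lambda^ae_j$,
\begin{equation}\label{eq:primal}
 \sum_{j\le k}\|Q_je_{j-1}\|^2\le h^{2a}\sum_{j\le k}\|P_j\Lambda^ae_{j-1}\|^2\le Ch^{2a}\|e_0\|_a^2.
\end{equation}

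Next we bound $\sum_j\|Q_jv_j\|^2$. Use \eqref{eq:jackson} for the frequencies with $hM\le1$, and $\|Q_jy\|\le\|P_jy\|$ for the others. This gives
\[
 \|Q_jv_j\|^2\le2\sum_m\min(hM,1)^{2a}\langle v_j,u_{m,\theta_j}\rangle^2.
\]
Write $P_i^hv_i=\sum_mz_{i,m}u_{m,\theta_i}$. Lemma \ref{lem:energy}(i) gives $\sum_{i,m}z_{i,m}^2\le C$, and
\[
 \langle v_j,u_{m,\theta_j}\rangle=\langle v^m,u_{m,\theta_j}\rangle-\omega\sum_{i=j+1}^kG_m(\theta_i,\theta_j)z_{i,m}.
\]
For $J=\{1,\ldots,k\}$, the Gram matrix has norm at most $1+2\|L_{m,J}\|$. Hence Lemma \ref{lem:tri} yields
\[
 \sum_{j\le k}\langle v_j,u_{m,\theta_j}\rangle^2\le C(1+k/N_m)^2\Big(\|v^m\|^2+\sum_iz_{i,m}^2\Big).
\]
Since $k\le h^{-(d-1)}$ and $a\ge d-1$, the product $\min(hM,1)^a(1+k/N_m)$ is bounded. Therefore $\sum_j\|Q_jv_j\|^2\le C$. With \eqref{eq:dual} and \eqref{eq:primal} we obtain $\|\tilde e_k-e_k\|\le Ch^a\|e_0\|_a$. Theorem \ref{thm:exact} then gives $\|\tilde e_k\|\le C\varepsilon^a\|e_0\|_a$ with $\varepsilon=k^{-1/(d-1)}+h$.

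For $s<a$, apply this bound to the part of $e_0$ with $M\le1/\varepsilon$. The remaining part has norm at most $\varepsilon^s\|e_0\|_s$, and the iteration does not increase it.
\end{proof}

\begin{remark}\rm
In the plane, take $p$ views of $p$ strips each, in the order of Example \ref{ex:orders}(c). For exact data, one visit to each of the $p^2$ rays gives the optimal error $Cp^{-s}\|e_0\|_s$ for $0<s\le1$. This range includes piecewise smooth images with jumps along smooth curves, which lie in $H^s(\Omega)$ for all $s<\frac12$.
\end{remark}

\section{Comparison of orderings and discussions}\label{sec:compare}

In this section $d=2$, so that $N_m=M$, and the data are exact.

\subsection{Constant angular increments}

Let $\theta_j=j\pi\alpha$. We first show that every good rational approximation of $\alpha$ produces a slowly decaying error.

\begin{lemma}\label{lem:slow}
Let $m\ge1$. If $\pi^2(2-\omega)M\nz{m\alpha}^2\,k\le\omega$, then $\|T_k|_{V_m}\|\ge\frac12$.
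\end{lemma}
\begin{proof}
If $m\alpha$ is an integer, the element of $V_m$ that corresponds to $\sin m\theta$ under \eqref{eq:iso} is fixed by every step. Assume that $m\alpha$ is not an integer. Complexification does not change the operator norm. By \eqref{eq:G} we may identify the complexified $V_m$ with $\mathbb C^M$ in such a way that
\[
 u_j=U^ju,\qquad u=M^{-1/2}(1,\ldots,1)^t,\qquad U=\operatorname{diag}(e^{i\ell\pi\alpha})_{\ell=-m,-m+2,\ldots,m}.
\]
The eigenvalues $e^{\pm im\pi\alpha}$ are the endpoints of an arc of length $2\pi\nz{m\alpha}$. Between two neighboring distinct eigenvalues on this arc, the function $t\mapsto\sum_\ell\cot\frac{t-\ell\pi\alpha}2$ runs from $+\infty$ to $-\infty$. Let $t$ be a zero there, and put $z=e^{it}$ and $v=(I-zU^{-1})^{-1}u$. One endpoint of the arc is within $\pi\nz{m\alpha}$ of $z$, so
\begin{equation}\label{eq:vnorm}
 \|v\|^2\ge\frac1{\pi^2M\nz{m\alpha}^2}.
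\end{equation}
Set $y_j=z^{-j}U^jv$. Then $\|y_j\|=\|v\|$ and $y_j-y_{j-1}=z^{-j}u_j$. The identity $\frac{e^{i\phi}}{1-e^{i\phi}}=-\frac12+\frac i2\cot\frac\phi2$ and the choice of $t$ give
\[
 \langle y_{j-1},u_j\rangle=z^{-j}\langle zU^{-1}v,u\rangle=-\tfrac12z^{-j}.
\]
Hence $y_j=(I-\omega P_j)y_{j-1}+\omega\eta_j$ with $\eta_j=\frac{2-\omega}{2\omega}z^{-j}u_j$. By Lemma \ref{lem:energy}(ii), the hypothesis and \eqref{eq:vnorm},
\[
 \|y_k-T_ky_0\|^2\le\frac{k(2-\omega)}{4\omega}\le\frac{\|v\|^2}4.
\]
Therefore $\|T_ky_0\|\ge\frac12\|y_0\|$.
\end{proof}

The irrationality exponent $\mu\in[2,\infty]$ of an irrational number $\alpha$ is the supremum of all $\nu$ such that $\nz{q\alpha}\le q^{1-\nu}$ for infinitely many $q$.

\begin{theorem}\label{thm:alpha}
Let $\theta_j=j\pi\alpha$, $s>0$ and $\omega\in(0,2)$.
\begin{itemize}
\item[(i)] We have $E_s(k)=O(k^{-s})$ if and only if $\alpha$ is badly approximable.
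\item[(ii)] If $\alpha$ is irrational with irrationality exponent $\mu$, then
\[
 \limsup_{k\to\infty}\frac{\log E_s(k)}{\log k}=-\frac s{2\mu-3},
\]
where the right side is $0$ for $\mu=\infty$.
\end{itemize}
\end{theorem}
\begin{proof}
(i) Sufficiency follows from Example \ref{ex:orders}(a) and Theorem \ref{thm:exact}. For rational $\alpha$, Lemma \ref{lem:slow} shows that $E_s(k)$ does not tend to zero. If $\alpha$ is irrational and not badly approximable, then $a_m=1/(m\nz{m\alpha})$ is unbounded. For $k=\lfloor ca_m^2m\rfloor$ with $c$ small, Lemma \ref{lem:slow} gives $E_s(k)\ge\frac12M^{-s}$. Thus $k^sE_s(k)$ is unbounded.

(ii) Let $\frac32<\nu<\mu$. Infinitely many $m$ satisfy $\nz{m\alpha}\le m^{1-\nu}$. For these, Lemma \ref{lem:slow} gives $E_s(k)\ge\frac12M^{-s}$ at $k=\lfloor cm^{2\nu-3}\rfloor$. Letting $\nu\to\mu$ proves the lower bound. Since $E_s\le1$, this also settles the case $\mu=\infty$.

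For the upper bound let $\nu>\mu$, and allow the constants to depend on $\alpha$ and $\nu$. Then $\nz{q\alpha}\ge cq^{1-\nu}$ for all $q$. Given $m$, put $Q=\lceil C_1M^{\nu-1}\rceil$. Dirichlet's theorem gives coprime $b,q$ with $1\le q\le Q$ and $|q\alpha-b|\le1/Q$. If $C_1$ is large enough, this forces $q\ge\max(2,2\pi/c_0)M$.

The angles of any window $J$ of length $q$ lie, one by one, within $\pi/q$ of a rotated grid of spacing $\pi/q$. Lemma \ref{lem:sampling} with $r=2\pi/q$ gives $\lambda\ge cq/M$. Each ball of radius $1/q$ contains a bounded number of these angles. Hence, by Lemma \ref{lem:kernel}, the Gram matrix differs from $[D_{1/q}(\theta_i,\theta_j)]$ in a bounded number of entries per row, and its norm is at most $Cq/M$. Each matrix $L_n$ in the proof of Lemma \ref{lem:tri} is a direct sum of submatrices of the Gram matrix, so $\|L_{m,J}\|\le C(q/M)\log q$.

By Lemma \ref{lem:sweep}, the window multiplies $\|e^m\|^2$ by at most $1-cM/(q\log^2q)$. Since $q\le Q$, we obtain for every $\varepsilon>0$
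\[
 \|T_k|_{V_m}\|^2\le2\exp\big(-c_\varepsilon kM^{-(2\nu-3+\varepsilon)}\big).
\]
By \eqref{eq:Es}, $E_s(k)\le C_\varepsilon k^{-s/(2\nu-3+\varepsilon)}$. Let $\varepsilon\to0$ and $\nu\to\mu$.
\end{proof}

Almost every $\alpha$ has $\mu=2$ but is not badly approximable. A generic increment thus has the optimal exponent and still fails to be order optimal.

\subsection{Consecutive ordering}

Underrelaxation is the traditional remedy for the consecutive order \cite[Chapter V]{Natterer}. No fixed relaxation parameter can replace a good ordering.

\begin{theorem}\label{thm:consecutive}
Let $\theta_j=j\pi/p$, and fix $s>0$ and $C_*>0$. There are $c,p_0>0$, depending only on $s$ and $C_*$, such that for all $p\ge p_0$ and all $\omega\in(0,2)$, the bound $E_s(k)\le C_*p^{-s}$ implies
\[
 k/p\ \ge\ c\max(\omega p,1/\omega)\ \ge\ c\sqrt p.
\]
\end{theorem}
\begin{proof}
For large $p$, the bound forces $\|T_k|_{V_1}\|<\frac12$. Lemma \ref{lem:slow} with $m=1$ then gives $k>\omega p^2/(4\pi^2)$. Next, step $j$ decreases the squared Frobenius norm of $T_{j-1}|_{V_m}$ by $\omega(2-\omega)\|T_{j-1}^*u_j\|^2\le2\omega$. Hence $\|T_k|_{V_m}\|^2\ge1-2\omega k/M$. The choice $M=\lceil4\omega k\rceil$ gives $E_s(k)\ge2^{-1/2}(4\omega k+1)^{-s}$. For large $p$ this implies $\omega k\ge cp$.
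\end{proof}

For $\omega=1$, the consecutive order thus needs at least $cp$ sweeps. The same views in the order of Example \ref{ex:orders}(c) need one.

\subsection{Random ordering}

By Theorem \ref{thm:known}(i), RKM achieves the rate $k^{-s}$ in mean square for each fixed image. A typical realization of the random order does not achieve it for all images.

\begin{proposition}
If the $\theta_j$ are independent and uniform, then $E_s(k)\ge c(\log k)^{s/2}k^{-s}$ with probability tending to one as $k\to\infty$.
\end{proposition}
\begin{proof}
Divide the directions into $n=\lfloor2k/\log k\rfloor$ equal arcs. The number of arcs that contain none of $\theta_1,\ldots,\theta_k$ has mean $n(1-1/n)^k\to\infty$. Its variance is at most its mean, because $(1-2/n)^k\le(1-1/n)^{2k}$. So some arc is empty with probability tending to one. By Chernoff's bound, with probability tending to one no arc contains more than $4\log k$ of the points.

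On these events let $\theta$ be the midpoint of an empty arc, and put $f=u_{m,\theta}$. Lemma \ref{lem:kernel} gives
\[
 \sum_{j\le k}\|P_jf\|^2=\sum_{j\le k}G_m(\theta,\theta_j)^2\le C\log k\sum_{i\ge1}\frac{n^2}{M^2i^2}\le\frac{Ck^2}{M^2\log k}.
\]
The sequence $f-T_jf$ satisfies the recursion of Lemma \ref{lem:energy}(ii) with $\eta_j=P_jf$. Thus $\|f-T_kf\|\le\frac12$ for $M=\lceil Ck/\sqrt{\log k}\rceil$ with $C$ large, and $E_s(k)\ge\frac12M^{-s}$.
\end{proof}

\section{Conclusions}

For the Radon transform on a ball, the Kaczmarz method with an evenly spread ordering reaches the optimal order of accuracy within one sweep, for exact and for noisy data. This justifies the golden-ratio and multilevel orders used in practice. Among constant increments, precisely the badly approximable ones are order optimal. The consecutive order is slower by a power of the number of views, and the random order is slightly worse in the worst case.

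The proofs use the fact that each view preserves the spaces $V_m$. They do not cover pixel bases, views formed by diverging fans, or attenuated transforms, and we have not optimized the constants. Whether one sweep remains optimal in those settings is open.

\end{document}
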